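\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Optimal mixed norm estimates for Riesz transforms]{Optimal mixed norm estimates for Riesz transforms\\ on compact symmetric spaces of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to absolute constants, the norm of the Riesz transform on the mixed norm spaces $L^p(L^q(M))$ over a compact Riemannian symmetric space of rank one. For all exponents and in every dimension it is comparable to $p+p'+q'p^{1/q}+q(p')^{1/q'}$. The weak type norm is comparable to $p+q+q'p^{1/q}$, including at $p=1$. Ciaurri, Roncal and Stinga had proved boundedness for $q=2$ and $1<p<\infty$. The main step is a sharp $\ell^q$-valued inequality, obtained by treating separately the size and the direction of a Poisson integral and by averaging over totally geodesic submanifolds.
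\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact Riemannian symmetric space of rank one and dimension $n\ge2$, with normalized volume $\mu$ and Laplace--Beltrami operator $\Delta$. For $\lambda\ge0$, the gradient of a solution of $(\lambda-\Delta)^{1/2}u=f$ is given by the Riesz transform
$$R_\lambda f=\nabla(\lambda-\Delta)^{-1/2}f,$$
where $R_0$ vanishes on constants. We want to know how large $\nabla u$ can be, relative to $f$, when radial and angular integrability are measured with different exponents.

The angular variable will run over the orbits of a closed group $K$ of isometries of $M$. The main example is the stabilizer of a point, whose orbits are geodesic spheres. With $dk$ the Haar probability measure, put
$$\N_qf(x)=\Big(\int_K|f(kx)|^q\,dk\Big)^{1/q},$$
with the usual change for $q=\infty$, and
$$\|f\|_{L^p(L^q)}=\|\N_qf\|_{L^p(\mu)},\qquad \|f\|_{L^{p,\infty}(L^q)}=\|\N_qf\|_{L^{p,\infty}(\mu)}.$$
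The same definitions apply to vector fields. Operator norms are the best constants for smooth $f$; when $p,q<\infty$, smooth functions are dense in $L^p(L^q)$. Primes denote conjugate exponents, and
$$\Gamma(p,q)=p+q+q'p^{1/q}.$$
This is infinite exactly when $p=\infty$ or $q\in\{1,\infty\}$. Throughout, $C$ denotes an \emph{absolute} constant, and $a\simeq b$ means $C^{-1}b\le a\le Cb$.

\begin{thm}\label{main}
Let $M$ be a compact Riemannian symmetric space of rank one and dimension $n\geq2$. Let $K$ be an infinite closed group of isometries that is not transitive on $M$. For all $\lambda\ge0$ and $1\le p,q\le\infty$,
\begin{align}
\|R_\lambda\|_{L^p(L^q)\to L^p(L^q)}&\simeq\Gamma(p,q)+\Gamma(p',q'),\label{strong}\\
\|R_\lambda\|_{L^p(L^q)\to L^{p,\infty}(L^q)}&\simeq\Gamma(p,q).\label{weak}
\end{align}
The implied constants do not depend on $M$, $n$, $K$, $\lambda$, $p$ or $q$. In particular, the strong type holds if and only if $1<p,q<\infty$, and the weak type holds if and only if $1\le p<\infty$ and $1<q<\infty$.
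\end{thm}

Ciaurri, Roncal and Stinga \cite[Theorem~1.1]{CRS} proved boundedness on $L^p(L^2)$, $1<p<\infty$, for one value of $\lambda$ attached to $M$, with an unspecified constant depending on $M$ and $p$. On the usual spaces $L^p(M)$, boundedness is contained in \cite{Strichartz}, and dimension-free bounds go back to Bakry \cite{Bakry}. Bounds of the optimal order $p+p'$ are in \cite{Arcozzi,BW,CD}. A dimension-free weak type $(1,1)$ bound was recently found on $\R^n$ by Ouyang, Spector and Stockdale \cite{OSS}, and on complete manifolds by Chen, Jiang, Li and Li \cite{CJLL}. For radial--angular estimates of singular integrals on $\R^n$, see \cite{BT,CL,Cordoba}.

A classical averaging argument (see \cite{HR,Rubio}, and also \cite{BT}) turns vector-valued inequalities for invariant operators into mixed norm inequalities. Combined with Calder\'on--Zygmund theory, it gives boundedness for each fixed $M$ and $1<p,q<\infty$. Combined with the Marcinkiewicz--Zygmund theorem, it reduces the upper bounds for $q=2$ to the scalar results just quoted. The contribution of Theorem \ref{main} is the optimal joint dependence on $p$, $q$ and $M$. This dependence is not the one suggested by the usual extrapolation for martingale transforms \cite[Section~4.2]{HNVW}, which gives $pq'+p'q$. For $q\le2\le p$ the correct order is $p+q'p^{1/q}$. Thus the loss caused by $q$ being close to $1$ disappears once $p$ is large enough in terms of $q$. We do not determine the exact norms.

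Our proof of the vector-valued inequality starts from the martingale representation of Gundy and Varopoulos \cite{GV}, used on compact groups and spheres by Arcozzi \cite{Arcozzi}. Let $p$ be close to $1$ and $q\ge2$. We write the Poisson integral of an $\ell^q$-valued function as $W\omega$, where $W$ is positive and harmonic and $\omega$ lies in the unit ball of $\ell^q$. The variation of $W$ contributes $p'$. By uniform convexity the direction $\omega$ moves slowly, and it contributes $q(p')^{1/q'}$. For the adjoint operator this argument loses a factor $\sqrt q$. We replace that factor by $n^{2/q}$ by interpolating between two representations of $R_0$. We then remove it by a method of rotations, in the spirit of \cite{DR}, with lines replaced by totally geodesic submanifolds of dimension about $q$. For $p=1$ we use an $\ell^q$-valued version of the obstacle decomposition of \cite{OSS}.

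Section \ref{sec:M} proves the lower bounds in Theorem \ref{main} and deduces the upper bounds from two vector-valued inequalities, Theorems \ref{vstrong} and \ref{vweak}. These are derived in Section \ref{sec:vector} from the obstacle decomposition and from Theorems \ref{bilinear} and \ref{kernel}, whose proofs occupy Section \ref{sec:estimates}.

\section{The Riesz transform on $M$}\label{sec:M}

We first compare our norms with those of \cite{CRS} and construct some examples on the circle. Theorem \ref{main} is then proved, taking Theorems \ref{vstrong} and \ref{vweak} for granted. For a finite family $z=(z_j)_{j=1}^N$ of vectors in a Hilbert space we write
$$|z|_q=\Big(\sum_j|z_j|^q\Big)^{1/q}.$$
Operators act on families term by term.

\subsection{Preliminaries on polar coordinates}

The space $M$ is a sphere, a projective space over $\R$, $\mathbb C$ or $\mathbb H$, or the Cayley plane. Its isometry group $G$ is transitive on the unit tangent bundle $SM$. Rescaling the metric only changes $\lambda$, so we assume that $M$ has diameter $\pi$, which is then also its injectivity radius. For every $x\in M$,
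\begin{equation}\label{polar}
\int_Mf\,d\mu=\int_0^\pi\int_{S_xM}f(\exp_x\theta\xi)\,d\xi\,A(\theta)\,d\theta,\qquad
A(\theta)=c_M(\sin\tfrac\theta2)^{2\alpha+1}(\cos\tfrac\theta2)^{2\beta+1},
\end{equation}
where $\alpha=(n-2)/2$ and $-1/2\le\beta\le\alpha$; see \cite{Helgason}. All invariant measures on spheres, groups and $SM$ have mass one.

If $K$ is the stabilizer of $x$, then $\N_qf$ is the $L^q$ norm in the variable $\xi$ of \eqref{polar}. For $q=2$ this gives, up to normalization, the norm used in \cite{CRS} on spheres and real projective spaces. On the other projective spaces, \cite{CRS} works with functions of Sherman's variables $(\theta,x')$, where $x'$ belongs to a sphere of dimension $2$, $4$ or $8$. That sphere can be identified with a projective line in $M$, so that $x'$ is the nearest point of the line and $\pi-\theta$ is the distance to it. On such functions the norm of \cite{CRS} is ours, with $K$ the stabilizer of the line. Both choices of $K$ are allowed in Theorem \ref{main}.

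\subsection{Examples on the circle}

Let $\tilde h$ be the conjugate function of $h$ on $\T=\R/2\pi\mathbb Z$. Call a pair $(L,\eta)$ of positive numbers \emph{$q$-admissible} if there is a finite family $h$ of real functions on $\T$ such that $|h|_q\le1$ everywhere and $|\tilde h|_q>L$ on a set of normalized measure greater than $\eta$.

\begin{lem}\label{circle}
For $1\le p,q\le\infty$, the supremum of $L\eta^{1/p}$ over all $q$-admissible pairs is at least $C^{-1}\Gamma(p,q)$.
\end{lem}

\begin{proof}
The kernel of the conjugate function is $\frac1{2\pi}\cot\frac{s-t}2$. Hence, for an interval $I\subset[0,1]$ and $s\in[0,1]\setminus \overline I$,
\begin{equation}\label{interval}
|\widetilde{\one_I}(s)|\ge\frac1{2\pi}\int_I\frac{dt}{|s-t|}.
\end{equation}
We give one example for each term of $\Gamma(p,q)$.

\noindent\textbf{The term $p$.} Take the single function $h=\one_{[1/2,1]}$. For each $k\ge1$ we have $|\tilde h|>k/2\pi$ on an interval of length $e^{-k}/2$ to the left of $1/2$. Choose $k=p$, or let $k\to\infty$ if $p=\infty$. From now on $p<\infty$.

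\noindent\textbf{The term $q$.} Take $h_j=N^{-1/q}\one_{[j/2N,1]}$, $1\le j\le N$. For $0<s<1/2$ there is a $j$ with $0<j/2N-s\le1/2N$. So $|\tilde h(s)|_q\ge N^{-1/q}(\log N)/2\pi$. Choose $N=\lceil e^q\rceil$, or let $N\to\infty$ if $q=\infty$. From now on $q<\infty$.

\noindent\textbf{The term $q'p^{1/q}$.} Divide $[0,1]$ into $4m$ equal intervals and remove the even-numbered ones. Repeat this in each remaining interval, for $k=\lceil p\rceil$ generations in all. Let $h$ consist of the indicators of all the removed intervals. They are disjoint, so $|h|_q\le1$. The surviving set has length $2^{-k}$.

Let $s$ be an interior point of that set. In each generation, at least $m$ intervals are removed on one side of $s$ from the interval containing $s$. If their length is $\ell$, the $i$th of them lies within distance $2i\ell$ of $s$. By \eqref{interval},
$$|\tilde h(s)|_q\ge\frac1{4\pi}\Big(k\sum_{i=1}^mi^{-q}\Big)^{1/q}.$$
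Let $m\to\infty$. The series diverges if $q=1$. Otherwise its sum is at least $\max\{1,1/(q-1)\}\ge q'/2$, and $(q')^{1/q}\ge q'/2$. Since $2^{-k/p}\ge1/4$, the lemma follows.
\end{proof}

\subsection{The upper bounds}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
We may assume that the right-hand sides are finite. Let $f$ be smooth and let $(k_j)$ be an equidistributed sequence in $K$. Put $F=(N^{-1/q}f\circ k_j)_{j=1}^N$. Since $|R_\lambda(f\circ k)|=|R_\lambda f|\circ k$ for every isometry $k$, we have
$$|F|_q\to\N_qf,\qquad |R_\lambda F|_q\to\N_q(R_\lambda f)$$
pointwise and boundedly as $N\to\infty$. Theorem \ref{vstrong} and Fatou's lemma give the upper bound in \eqref{strong}. In the same way, Theorem \ref{vweak} gives the one in \eqref{weak} for $p\le2$. For $p\ge2$ we have $\Gamma(p',q')\le2\Gamma(p,q)$, so the weak bound follows from the strong one.
\end{proof}

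\subsection{The lower bounds}

\begin{proof}[Proof of the lower bounds in Theorem \ref{main}]
Let $(L,\eta)$ be $q$-admissible, with family $h=(h_j)_{j=1}^N$. After taking Fej\'er means and subtracting constants, we may assume that the $h_j$ are trigonometric polynomials of mean zero, now with $|h|_q\le2$.

As $K$ is not transitive, there is a nonconstant smooth real $K$-invariant function $\varphi$. On the open $K$-invariant set $U=\{\nabla\varphi\ne0\}$ put $\nu=\nabla\varphi/|\nabla\varphi|$. The group $K$ has positive dimension, and a nonzero Killing field cannot vanish on an open set. So some point of $U$ has an infinite orbit. We can therefore find an open ball $B\subset U$ and $k_1,\dots,k_N\in K$ such that the balls $k_jB$ are disjoint.

Let $b\ge0$ be continuous with $\{b>0\}=B$. Then $\N_qb$ is continuous and is positive exactly on $KB$. For small $\eps>0$, the set $E=\{\N_qb\ge\eps\}$ satisfies $\mu(E)\ge\mu(KB)/2$. Choose $a\in C_c^\infty(B)$ uniformly within $1/4$ of $\frac34b/\max\{\N_qb,\eps\}$. Then
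$$\tfrac12\one_E\le\N_qa\le\one_{KB}.$$
Set $a_j=a\circ k_j^{-1}$ and $f_s=\sum_ja_jh_j(s\varphi)$ for $s>0$. The $a_j$ have disjoint supports and $\N_qa_j=\N_qa$, so
$$\N_qf_s=|h(s\varphi)|_q\,\N_qa\le2\cdot\one_{KB}.$$

By \cite{Seeley}, $R_\lambda$ is a classical pseudodifferential operator of order $0$ with principal symbol $i\xi/|\xi|$. For any classical operator $T$ of order $0$ with principal symbol $\sigma$, and any smooth section $g$ compactly supported in $U$, one has $e^{\mp is\varphi}T(e^{\pm is\varphi}g)\to\sigma(\pm d\varphi)g$ uniformly on $M$ as $s\to\infty$; see \cite{Hormander}. Consequently, uniformly on $M$,
$$R_\lambda f_s=-\nu\sum_ja_j\tilde h_j(s\varphi)+o(1),\qquad R_\lambda^*(f_s\nu)=\sum_ja_j\tilde h_j(s\varphi)+o(1).$$
Applying $\N_q$ to either expression gives $|\tilde h(s\varphi)|_q\,\N_qa+o(1)$.

The image of $\mu|_E$ under $\varphi$ is absolutely continuous. By the Riemann--Lebesgue lemma, $s\varphi$ becomes uniformly distributed modulo $2\pi$ on $E$. Thus, for large $s$, both $\N_q(R_\lambda f_s)$ and $\N_q(R_\lambda^*(f_s\nu))$ exceed $L/3$ on a set of measure at least $\eta\mu(KB)/2$. The weak type norms of $R_\lambda$ and $R_\lambda^*$ on $L^p(L^q)$ are therefore at least $L\eta^{1/p}/12$. By Lemma \ref{circle}, both are at least $C^{-1}\Gamma(p,q)$, for all $1\le p,q\le\infty$.

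This proves the lower bound in \eqref{weak}, and also the one in \eqref{strong} when $\Gamma(p,q)=\infty$. In the other cases, H\"older's inequality and its converse show that the norm of $R_\lambda$ on $L^p(L^q)$ is at least the norm of $R_\lambda^*$ on $L^{p'}(L^{q'})$. The latter is at least $C^{-1}\Gamma(p',q')$.
\end{proof}

\section{The obstacle decomposition and the vector-valued extensions}\label{sec:vector}

We begin with the decomposition needed at $p=1$. Its scalar form is due to \cite{OSS} on $\R^n$ and was proved by penalization on manifolds in \cite{CJLL}. We also penalize, but with a single scalar potential shared by all the components.

\begin{thm}[Obstacle decomposition]\label{obstacle}
Let $\lambda,s>0$, $\Lambda=(\lambda-\Delta)^{1/2}$, $1<q<\infty$ and $f\in L^2(M;\R^N)$. There are $u\in H^1(M;\R^N)$ and $g$ such that $f=g+\Lambda u$ and
$$|g|_q\le s,\qquad \int_M|g|_q\,d\mu\le\int_M|f|_q\,d\mu,\qquad \mu\{u\ne0\}\le\frac1s\int_M|f|_q\,d\mu.$$
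\end{thm}

\begin{proof}
For $\eps>0$, the map
$$u\longmapsto\Lambda^{-1}\Big(f-\frac{su}{\max\{|u|_q,\eps\}}\Big)$$
is continuous on $L^2(M;\R^N)$. Its range is relatively compact, because $\Lambda^{-1}$ is compact. By Schauder's theorem it has a fixed point $u_\eps$. Put $V=s/\max\{|u_\eps|_q,\eps\}$ and $g_\eps=Vu_\eps$. Then $(\Lambda+V)u_\eps=f$ and $|g_\eps|_q\le s$.

Let $c=s/\eps$, so that $0<V\le c$. By subordination, $(\Lambda+c)^{-1}$ preserves positivity. Hence so does
$$(\Lambda+V)^{-1}=\sum_{k\ge0}\big[(\Lambda+c)^{-1}(c-V)\big]^k(\Lambda+c)^{-1},$$
where the series converges since $\Lambda\ge\sqrt\lambda$. It follows that $|u_\eps|_q\le U:=(\Lambda+V)^{-1}|f|_q$. As $\int\Lambda U\,d\mu=\sqrt\lambda\int U\,d\mu\ge0$, we get
$$\int_M|g_\eps|_q\,d\mu\le\int_MVU\,d\mu\le\int_M|f|_q\,d\mu.$$

Along a sequence $\eps\to0$, the functions $g_\eps$ converge weakly in $L^2$ to some $g$, and $u_\eps\to u=\Lambda^{-1}(f-g)$ in $L^2$ and almost everywhere. The first two estimates pass to the weak limit by convexity. On $\{u\ne0\}$ we have $g_\eps\to su/|u|_q$ almost everywhere, so $|g|_q=s$ there. This gives the third estimate.
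\end{proof}

In the next two theorems, $\lambda\ge0$ and $f$ is any finite family of smooth functions on $M$.

\begin{thm}[Vector-valued extension, strong type]\label{vstrong}
For $1<p,q<\infty$,
$$\big\||R_\lambda f|_q\big\|_p\le C\big(\Gamma(p,q)+\Gamma(p',q')\big)\big\||f|_q\big\|_p.$$
\end{thm}

\begin{thm}[Vector-valued extension, weak type]\label{vweak}
For $1\le p\le2$ and $1<q<\infty$,
$$\big\||R_\lambda f|_q\big\|_{p,\infty}\le C(q+q')\big\||f|_q\big\|_p.$$
\end{thm}

The proofs use two estimates, for which we need some notation. Equip the Lie algebra of $G$ with the multiple of the Killing form that induces the metric of $M$. An orthonormal basis gives Killing fields $X=(X_1,\dots,X_d)$, where $d=\dim G\le n^2$. They are skew-adjoint, commute with $\Delta$, and satisfy
$$\sum_iX_i^2=\Delta,\qquad |Xu|=|\nabla u|.$$
The Poisson extension of $f$ is $u(\cdot,t)=e^{-t\sqrt{-\Delta}}f$. We write
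$$D=(\partial_t,X_1,\dots,X_d),\qquad \iint h=\int_0^\infty\int_Mh(x,t)\,d\mu(x)\,t\,dt.$$
The spectral theorem gives $\iint|Du|^2\le\frac12\|f\|_2^2$.

\begin{thm}[Bilinear estimates]\label{bilinear}
Let $1<p\le3/2$ and $2\le q<\infty$. Let $w>0$ be continuous on $M$. Let $\phi=(\phi_j)$ and $\psi=(\psi_j)$ be finite families of continuous functions with values in Euclidean spaces $H$ and $H'$, respectively, such that
$$\|w\|_p\le1,\qquad|\phi|_q\le w,\qquad\big\||\psi|_{q'}\big\|_{p'}\le1.$$
Denote the Poisson extensions of $w,\phi,\psi$ by $W,\Phi,\Psi$, and put $\omega=\Phi/W$. For continuous $y_j:M\times(0,\infty)\to(H')^{d+1}$, let $I(y)=\iint\sum_j\langle y_j,D\Psi_j\rangle$.
\begin{enumerate}
\item[(a)] If $|y_j|\le|\omega_j||DW|$ for all $j$, then $|I(y)|\le C\sqrt q\,p'$.
\item[(b)] If $|y_j|\le W|D\omega_j|$ for all $j$, then $|I(y)|\le Cq(p')^{1/q'}$.
\item[(c)] If $y_j=(b(\omega_j,XW),0,\dots,0)$, where $b:H\times\R^d\to H'$ is a fixed bilinear map of norm at most $1$, then $|I(y)|\le C\big(p'+q(p')^{1/q'}\big)$.
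\end{enumerate}
\end{thm}

\begin{thm}[Estimate for the Riesz kernel]\label{kernel}
There are a number $c_n\simeq\sqrt n$ and a function $\kappa_M$ with $0\le\kappa_M(\theta)\le c_n/\theta$ such that, for smooth $f$,
\begin{equation}\label{rotations}
R_0f(x)=\int_0^\pi\kappa_M(\theta)\int_{S_xM}f(\exp_x\theta\xi)\,\xi\,d\xi\,d\theta,
\end{equation}
and
\begin{equation}\label{error}
\int_0^\pi\Big(\frac{c_n}\theta-\kappa_M(\theta)\Big)\,d\theta\le2\sqrt n.
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem \ref{vstrong}]
Let $\nn_M(p,q)$ be the best constant in $\||R_0f|_q\|_p\le\nn_M(p,q)\||f|_q\|_p$. Up to a factor $2$, it suffices to consider real $f$. For continuous $f_j:M\to\R$ and $g_j:M\to\R^d$, with Poisson extensions $u_j$ and $v_j$, put
$$S(f,g)=\sum_j\int_MX(-\Delta)^{-1/2}f_j\cdot g_j\,d\mu.$$
With the notation $X\cdot v=\sum_iX_iv^i$, we have
\begin{equation}\label{two}
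S(f,g)=-4\iint\sum_jXu_j\cdot\partial_tv_j=4\iint\sum_j(\partial_tu_j)(X\cdot v_j).
\end{equation}
Indeed, all three forms are bounded on $L^2\times L^2$. On eigenfunctions they agree, because the $X_i$ are skew-adjoint and preserve eigenspaces, and $4\int_0^\infty t\nu e^{-2t\nu}\,dt=1/\nu$ for $\nu>0$.

In the first three steps we assume $1<p\le3/2$ and $q\ge2$, and we write
$$P=p'+q(p')^{1/q'}\le\Gamma(p',q').$$

\noindent\textbf{Step 1: $\nn_M(p,q)\le CP$.}
Suppose that $\||f|_q\|_p\le1/2$ and $\||g|_{q'}\|_{p'}\le1$. Apply Theorem \ref{bilinear} with $\phi=f$, $\psi=g$ and $w=|f|_q+1/2$. In the first identity of \eqref{two}, write $Xu_j=\omega_jXW+WX\omega_j$. The two resulting terms are covered by (c) and (b). Thus $|S(f,g)|\le CP$.

\noindent\textbf{Step 2: $\nn_M(p',q')\le Cd^{1/q}P$.}
Now suppose that $\||g|_q\|_p\le1/2$ and $\||f|_{q'}\|_{p'}\le1$. Take $\phi=g$, $\psi=f$ and $w=|g|_q+1/2$, so that $v_j=W\omega_j$. By \eqref{two},
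$$\tfrac14S(f,g)=-(I_1+I_2)=I_3+I_4,$$
where
\begin{align*}
I_1&=\iint\sum_j(\partial_tW)\,\omega_j\cdot Xu_j,& I_2&=\iint\sum_jW\,\partial_t\omega_j\cdot Xu_j,\\
I_3&=\iint\sum_j(\omega_j\cdot XW)\,\partial_tu_j,& I_4&=\iint\sum_jW(X\cdot\omega_j)\,\partial_tu_j.
\end{align*}
Parts (b) and (c) give $|I_2|+|I_3|\le CP$. It remains to estimate
$$\mathcal E=I_1+I_3=-(I_2+I_4).$$

Keep $w$ fixed and regard $\mathcal E$ as a bilinear form in arbitrary continuous $f$ and $g$. Part (a), applied to $I_1+I_3$ with any exponent $Q\ge2$, gives
\begin{equation}\label{EQ}
|\mathcal E(f,g)|\le C\sqrt Q\,p'\,\big\||f|_{Q'}\big\|_{p'}\big\||g|_Q/w\big\|_\infty.
\end{equation}
Since $|X\cdot\omega_j|\le\sqrt d\,|D\omega_j|$, part (b), applied to $I_2+I_4$ with exponent $2$, gives
\begin{equation}\label{E2}
|\mathcal E(f,g)|\le C\sqrt{dp'}\,\big\||f|_2\big\|_{p'}\big\||g|_2/w\big\|_\infty.
\end{equation}
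Both bounds extend to complex functions at the cost of a factor $4$.

Return to the given $f$ and $g$. If $\log p'\le q$, then $p'\le e(p')^{1/q'}$, and \eqref{EQ} with $Q=q$ suffices. Otherwise take $Q=\log p'$. Put $a(z)=(1-z)/Q+z/2$ and choose $\sigma\in(0,1]$ with $a(\sigma)=1/q$. Note that $1/q-1/Q\le\sigma/2\le1/q$. Apply the three lines theorem to $\mathcal E(f^z,g^z)$, where
$$f_j^z=f_j\big(|f_j|/|f|_{q'}\big)^{q'(1-a(z))-1},\qquad g_j^z=g_j\big(|g_j|/w\big)^{qa(z)-1},$$
with value $0$ where $f_j=0$ or $g_j=0$, respectively. By \eqref{EQ}, \eqref{E2} and $(p')^{1/Q}=e$,
$$|\mathcal E(f,g)|\le C\big(\sqrt Q\,p'\big)^{1-\sigma}(dp')^{\sigma/2}\le Cd^{1/q}\sqrt Q\,(p')^{1/q'}.$$
If $Q\le q^2$, then $\sqrt Q\,(p')^{1/q'}\le q(p')^{1/q'}$. If $Q>q^2$, then
$$\sqrt Q\,(p')^{1/q'}=p'\sqrt Q\,e^{-Q/q}\le p'\sqrt Q\,e^{-\sqrt Q}\le p'.$$
In both cases $|\mathcal E(f,g)|\le Cd^{1/q}P$.

\noindent\textbf{Step 3: $\nn_M(p',q')\le CP$.}
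If $n\le8q$, then $d^{1/q}\le(8q)^{2/q}\le C$ and Step 2 applies. This includes the Cayley plane. Suppose $n>8q$, and let $m$ be the least multiple of $4$ with $m\ge q$, so that $m\le3q$. Then $M$ contains a totally geodesic sphere or projective subspace $M'$ of dimension $m$ and diameter $\pi$. By the case just treated, $\nn_{M'}(p',q')\le CP$.

We shall use the following fact. If $\Pi$ is an orthogonal projection of rank $k$ in $\R^n$, and $\zeta_k$ is a standard Gaussian vector in $\R^k$, then
\begin{equation}\label{moment}
\Big(\int_{\mathbb S^{n-1}}|\Pi\xi|^q\,d\xi\Big)^{1/q}=\Big(\frac{\E|\zeta_k|^q}{\E|\zeta_n|^q}\Big)^{1/q}\le C\sqrt{\frac{k+q}n}.
\end{equation}

Let $f$ be a smooth family with $\||f|_{q'}\|_{p'}\le1$, and let $g$ now be a family of continuous \emph{vector fields} with $\||g|_q\|_p\le1$. Set
$$J(\theta)=\sum_j\int_{SM}f_j(\exp\theta\xi)\,\langle g_j,\xi\rangle\,d\xi.$$
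Then $J(\theta)=O(\theta)$ as $\theta\to0$. The point $\exp\theta\xi$ has law $\mu$, and $p\le q$. So H\"older's inequality and \eqref{moment} with $k=1$ give $|J|\le C\sqrt{q/n}$. By Theorem \ref{kernel},
\begin{equation}\label{onM}
\Big|\langle R_0f,g\rangle-c_n\int_0^\pi J(\theta)\,\frac{d\theta}\theta\Big|\le C\sqrt q.
\end{equation}

For $\gamma\in G$ and $x\in M'$, let $f_j^\gamma(x)=f_j(\gamma x)$, and let $g_j^\gamma(x)$ be the projection of $(d\gamma)^{-1}g_j(\gamma x)$ onto $T_xM'$. Form $J^\gamma$ from $f^\gamma$ and $g^\gamma$ on $M'$ as above. Since $M'$ is totally geodesic and $G$ is transitive on $SM$, we have $\int_GJ^\gamma\,d\gamma=J$. Theorem \ref{kernel} for the Riesz transform $R_0'$ of $M'$ yields
\begin{equation}\label{onMprime}
\Big|\int_G\langle R_0'f^\gamma,g^\gamma\rangle\,d\gamma-c_m\int_0^\pi J(\theta)\,\frac{d\theta}\theta\Big|\le C\sqrt{mq/n}.
\end{equation}

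Fix $x\in M'$ and replace $\gamma$ by $\gamma\gamma_0$, with $\gamma_0$ uniformly distributed in the stabilizer of $x$. Then $(d(\gamma\gamma_0))^{-1}g_j(\gamma x)$ is uniformly distributed on the sphere of radius $|g_j(\gamma x)|$ in $T_xM$. Using \eqref{moment} with $k=m\ge q$, and $p\le q$, we obtain
$$\int_G\big\||g^\gamma|_q\big\|_{L^p(M')}^p\,d\gamma\le\big(C\sqrt{m/n}\big)^p.$$
Also $\int_G\||f^\gamma|_{q'}\|_{L^{p'}(M')}^{p'}\,d\gamma\le1$. Hence the integral over $G$ in \eqref{onMprime} has modulus at most $CP\sqrt{m/n}$. As $c_n/c_m\le C\sqrt{n/m}$, \eqref{onM} and \eqref{onMprime} give
$$|\langle R_0f,g\rangle|\le C(P+\sqrt q)\le CP.$$

\noindent\textbf{Step 4: the other exponents.}
The theorem is now proved for $\lambda=0$ when $p\le3/2$, $q\ge2$, and when $p\ge3$, $q\le2$. Since $M$ has nonnegative Ricci curvature, the scalar estimate of \cite{CD} gives $\nn_M(r,r)\le C\max\{r,r'\}$ for $1<r<\infty$.

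Let $p>3/2$ and $q\ge2$, and put $r=\max\{p,q,3\}$. Then $\nn_M\le Cr$ at the four points $(3/2,2)$, $(3/2,r)$, $(r,2)$ and $(r,r)$. Complex interpolation of the spaces $L^p(\ell^q)$, applied to the linear operator $X(-\Delta)^{-1/2}$, gives $\nn_M(p,q)\le Cr$. For $p<3$ and $q\le2$, use $r=\max\{p',q',3\}$ and the points $(3,2)$, $(3,r')$, $(r',2)$ and $(r',r')$. In both cases $r\le\Gamma(p,q)+\Gamma(p',q')$.

\noindent\textbf{Step 5: $\lambda>0$.}
The operator $T=\lambda(\lambda-\Delta)^{-1}$ is symmetric and Markovian, so it is a contraction on $L^p(\ell^q)$. We have $R_\lambda=R_0(I-T)^{1/2}$, and the absolute values of the Taylor coefficients of $\sqrt{1-z}$ add up to $2$. So the constant for $R_\lambda$ is at most $2\nn_M(p,q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vweak}]
We may assume that $f$ is real. We may also assume $\lambda>0$, since $R_\lambda f\to R_0f$ in $L^2$ as $\lambda\to0$. By Theorem \ref{vstrong}, the norm of $R_\lambda$ on $L^2(\ell^q)$ is at most $L=C(q+q')$.

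Let $t>0$ and $s=t/L$. Split $f=f'+f''$ with $f'=f\one_{\{|f|_q>s\}}$, and write $f'=g+\Lambda u$ by Theorem \ref{obstacle}. Then $R_\lambda f'=R_\lambda g+\nabla u$, and $\nabla u=0$ almost everywhere on $\{u=0\}$. Chebyshev's inequality gives
\begin{align*}
\mu\{|R_\lambda f|_q>2t\}&\le\mu\{u\ne0\}+s^{-2}\int_M\big(|g|_q^2+|f''|_q^2\big)\,d\mu\\
&\le\frac2s\int_M|f'|_q\,d\mu+\frac1{s^2}\int_M|f''|_q^2\,d\mu\le\frac{2L^p}{t^p}\int_M|f|_q^p\,d\mu.\qedhere
\end{align*}
\end{proof}

\begin{rem}
The rank one hypothesis is used only in Step 3 and Theorem \ref{kernel}. In any rank, $I_1$ can be estimated directly by Theorem \ref{bilinear}(a), and this is enough at the points used in Step 4. So Theorem \ref{main} holds on every symmetric space of compact type, except that for $p>3$ and $q<2$ the upper bounds we obtain there have $\sqrt{q'}\,p$ in place of the term $p$.
\end{rem}

\section{Bilinear and kernel estimates}\label{sec:estimates}

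\subsection{Bilinear estimates for Poisson extensions}

We keep the notation and hypotheses of Theorem \ref{bilinear}. Let $\mathbf B=(B^0,\dots,B^d)$ be a standard Brownian motion starting at $0$. Let $x_s$ solve the Stratonovich equation $dx_s=\sum_{i\ge1}X_i(x_s)\circ dB_s^i$, with $x_0$ independent of $\mathbf B$ and of law $\mu$. Fix $T>0$. Put $Z_s=(x_s,T+B_s^0)$, and let $\tau$ be the first time at which $T+B^0$ vanishes. The process $x$ is stationary and independent of $B^0$. Hence $x_\tau$ has law $\mu$, and the Green function of the half-line gives
\begin{equation}\label{green}
\E\int_0^\tau h(Z_s)\,ds=2\int_0^\infty\int_M\min\{t,T\}\,h(x,t)\,d\mu(x)\,dt,\qquad h\ge0.
\end{equation}

We write $W(s)$ for $W(Z_{s\wedge\tau})$, and similarly for $\Phi$, $\Psi$ and $\omega$. Integrands such as $DW$ and $y_j$ are evaluated at $Z_s$ for $s<\tau$ and are zero afterwards. By It\^o's formula, $W$, $\Phi$ and $\Psi$ are bounded continuous martingales, with $dW=DW\,d\mathbf B$, and likewise for the other two. Moreover $W\ge\min w>0$ and $|\omega|_q\le1$.

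Let $Y_j=\int_0^\infty y_j\,d\mathbf B$. In each of the cases (a)--(c) we have $|y_j|\le|D\Phi_j|+|DW|$, so $\iint|y_j|^2<\infty$. By the It\^o isometry and \eqref{green},
$$2I(y)=\lim_{T\to\infty}\E\sum_j\langle Y_j,\psi_j(x_\tau)\rangle.$$
Therefore
\begin{equation}\label{reduction}
|I(y)|\le\sup_{T>0}\big(\E|Y|_q^p\big)^{1/p}.
\end{equation}

We cut the time axis each time $W$ doubles. For $k\ge0$ let
$$\tau_k=\inf\{s:W(s)\ge2^kW(0)\},\qquad\Omega_k=\{\tau_k<\infty\},\qquad\ell_k=2^kW(0)\one_{\Omega_k}.$$
Only finitely many $\Omega_k$ are nonempty. On $\Omega_k$ we have $W(\tau_k)=\ell_k$, and $W\le2\ell_k$ up to time $\tau_{k+1}$. Write $\E_k$ for conditional expectation at time $\tau_k$, and $\int_{(k)}$ for $\int_{\tau_k}^{\tau_{k+1}}$. Optional stopping gives
\begin{equation}\label{basic}
\E_k\one_{\Omega_{k+i}}\le2^{-i},\qquad\E_k\int_{(k)}|DW|^2\,ds\le\ell_k^2.
\end{equation}

\begin{lem}\label{sum}
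Let $F_k\ge0$ vanish outside $\Omega_k$, and suppose that $\E_kF_k^2\le z_k^2$, with $z_k\geq0$. Then
$$\Big\|\sum_kF_k\Big\|_p\le C\Big(\E\sum_kz_k^p\Big)^{1/p}.$$
\end{lem}

\begin{proof}
Write $\sum_kF_k=\sum_{i\ge0}\sum_kF_k\one_{\Omega_{k+i}\setminus\Omega_{k+i+1}}$. For fixed $i$, the terms of the inner sum have disjoint supports. By H\"older's inequality and \eqref{basic}, $\E_k[F_k^p\one_{\Omega_{k+i}}]\le2^{-i(1-p/2)}z_k^p$. The $L^p$ norm of the inner sum is thus at most $2^{-i(1/p-1/2)}(\E\sum_kz_k^p)^{1/p}$. Since $1/p-1/2\ge1/6$, we can sum over $i$.
\end{proof}

Let $\tilde\PP$ be the probability measure with density proportional to $W(\infty)$. Its conditional expectations are $\tilde\E_kF=\E_k[FW(\infty)]/W(\tau_k)$, and $\omega$ is a $\tilde\PP$-martingale. We measure the motion of $\omega$ by
$$\delta_k=\big(\tilde\E_k|\omega(\tau_{k+1})-\omega(\tau_k)|_q^q\big)^{1/q}.$$
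The next lemma produces the exponent $1/q'$. It rests on the martingale cotype of $\ell^q$, in the sense of Pisier \cite{Pisier}.

\begin{lem}\label{slow}
We have
$$\Big(\E\sum_k\ell_k^p\Big)^{1/p}\le Cp',\qquad\Big(\E\sum_k\ell_k^p\delta_k^p\Big)^{1/p}\le C(p')^{1/q'}.$$
\end{lem}

\begin{proof}
Let $W^*=\sup_sW(s)$. Since $\|W(\infty)\|_p\le1$, Doob's inequality gives $\|W^*\|_p\le p'$. Also $(p')^{p-1}\le e$ and $\sum_k\ell_k^p\le2(W^*)^p$. Hence
\begin{equation}\label{doob}
\E\sum_k\ell_k^p\le2ep',\qquad\E\big[W(\infty)(W^*)^{p-1}\big]\le e.
\end{equation}
This proves the first estimate.

For $a,b\in H$, combine Clarkson's inequality $|\frac{a+b}2|^q+|\frac{b-a}2|^q\le\frac12(|a|^q+|b|^q)$ with the tangent inequality for $|\cdot|^q$ at $a$. The result is
$$|b|^q\ge|a|^q+q|a|^{q-2}\langle a,b-a\rangle+2^{1-q}|b-a|^q.$$
Take $a=\omega_j(\tau_k)$ and $b=\omega_j(\tau_{k+1})$, and apply $\tilde\E_k$. The linear term disappears. Summing over $j$ and $k$, and using $|\omega|_q\le1$, we get
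$$\tilde\E_i\sum_{k\ge i}\delta_k^q\le2^{q-1},\qquad i\ge0.$$
Put $m_i=\max_{k\le i}\ell_k^{p-1}$ and $m_{-1}=0$. This sequence is increasing, adapted, and bounded by $(W^*)^{p-1}$. So, by \eqref{doob},
$$\E\sum_k\ell_k^p\delta_k^q=\E\Big[W(\infty)\sum_k\ell_k^{p-1}\delta_k^q\Big]\le\E\Big[W(\infty)\sum_i(m_i-m_{i-1})\,\tilde\E_i\sum_{k\ge i}\delta_k^q\Big]\le2^{q-1}e.$$
H\"older's inequality now gives
\[\Big(\E\sum_k\ell_k^p\delta_k^p\Big)^{1/p}\le(2ep')^{1/p-1/q}(2^{q-1}e)^{1/q}\le C(p')^{1/q'}.\qedhere\]
\end{proof}

The last lemma controls the error made by freezing $\omega$ at time $\tau_k$.

\begin{lem}\label{freeze}
For every $k\ge0$,
$$\E_k\int_{(k)}|\omega-\omega(\tau_k)|_q^2\,|DW|^2\,ds\le8\ell_k^2\delta_k^2.$$
\end{lem}

\begin{proof}
We work on $\Omega_k$. The process $\Theta(s)=\sup_{\tau_k\le r\le s}|\omega(r)-\omega(\tau_k)|_q^2$ is continuous, increasing and bounded, and it vanishes at $\tau_k$. Apply It\^o's formula to $\Theta W(2\ell_k-W)$, which is nonnegative up to time $\tau_{k+1}$, and then to $\Theta W$. This gives
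$$\E_k\int_{(k)}\Theta|DW|^2\,ds\le2\ell_k\,\E_k\int_{(k)}W\,d\Theta=2\ell_k\,\E_k\big[W(\tau_{k+1})\Theta(\tau_{k+1})\big]=2\ell_k^2\,\tilde\E_k\Theta(\tau_{k+1}).$$
Under $\tilde\PP$, the process $|\omega-\omega(\tau_k)|_q$ is a submartingale after time $\tau_k$. By Doob's $L^2$ inequality and $q\ge2$, we have $\tilde\E_k\Theta(\tau_{k+1})\le4\delta_k^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bilinear}]
We use two inequalities for stochastic integrals. The first says that, for any family $z=(z_j)$ of square integrable predictable integrands,
\begin{equation}\label{type}
\E_k\Big|\int_{(k)}z\,d\mathbf B\Big|_q^2\le(q-1)\,\E_k\int_{(k)}|z|_q^2\,ds.
\end{equation}
To see this, let $L_j(s)=\int_{\tau_k}^sz_j\,d\mathbf B$. By It\^o's formula, the concavity of $t^{2/q}$ and H\"older's inequality, the drift of $(\eps+|L|_q^q)^{2/q}$ is at most
$$(q-1)\big(\eps+|L|_q^q\big)^{2/q-1}\sum_j|L_j|^{q-2}|z_j|^2\le(q-1)|z|_q^2.$$
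Now let $\eps\to0$.

The second is Burkholder's inequality for differential subordination, in the continuous time form of \cite{BW,Wang}. If $z$ and $\hat z$ are predictable Hilbert space valued integrands with $|z|\le|\hat z|$, then
\begin{equation}\label{burk}
\Big\|\int z\,d\mathbf B\Big\|_q\le(q-1)\Big\|\int\hat z\,d\mathbf B\Big\|_q,\qquad q\ge2.
\end{equation}
Multiplying both integrands by the indicator of an event determined at time $\tau_k$ gives the conditional version on $[\tau_k,\tau_{k+1}]$.

Put $F_k=|\int_{(k)}y\,d\mathbf B|_q$, so that $|Y|_q\le\sum_kF_k$. By \eqref{reduction} and Lemmas \ref{sum} and \ref{slow}, it suffices to show that
$$(\E_kF_k^2)^{1/2}\le\begin{cases}\sqrt q\,\ell_k&\text{in case (a)},\\ Cq\,\ell_k\delta_k&\text{in case (b)},\\ \ell_k+C\sqrt q\,\ell_k\delta_k&\text{in case (c)}.\end{cases}$$

\noindent\textbf{Case (a).} Here $|y|_q\le|DW|$, and the claim follows from \eqref{type} and \eqref{basic}.

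\noindent\textbf{Case (b).} Since $WD\omega_j=D\Phi_j-\omega_j\otimes DW$, between $\tau_k$ and $\tau_{k+1}$ we have
$$|y_j|\le|D\Phi_j-\omega_j(\tau_k)\otimes DW|+|\omega_j-\omega_j(\tau_k)|\,|DW|.$$
Split $y_j=y_j'+y_j''$ in proportion to the two terms on the right, so that each part is bounded by the corresponding term. By \eqref{type} and Lemma \ref{freeze}, the part $y''$ contributes at most $\sqrt{8q}\,\ell_k\delta_k$.

The first term on the right is the norm of the integrand of the martingale
$$\Phi_j-\omega_j(\tau_k)W=W\big(\omega_j-\omega_j(\tau_k)\big),$$
which vanishes at $\tau_k$. Apply \eqref{burk} for each $j$ and add the $q$th powers:
$$\E_k\Big|\int_{(k)}y'\,d\mathbf B\Big|_q^q\le q^q\,\E_k\Big[W(\tau_{k+1})^q\,|\omega(\tau_{k+1})-\omega(\tau_k)|_q^q\Big]\le q^q(2\ell_k)^{q-1}\ell_k\delta_k^q.$$
As $q\ge2$, the part $y'$ contributes at most $2q\ell_k\delta_k$.

\noindent\textbf{Case (c).} We have
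$$\int_{(k)}y_j\,d\mathbf B=b\Big(\omega_j(\tau_k),\int_{(k)}XW\,dB^0\Big)+\int_{(k)}b\big(\omega_j-\omega_j(\tau_k),XW\big)\,dB^0.$$
The $\ell^q$ norm of the first family is at most $|\int_{(k)}XW\,dB^0|$. By \eqref{basic} it contributes at most $\ell_k$. By \eqref{type} and Lemma \ref{freeze}, the second family contributes at most $\sqrt{8q}\,\ell_k\delta_k$.
\end{proof}

\subsection{Kernel estimates for $R_0$}

Let $r_t$ be the distance from its starting point, at time $t$, of the diffusion on $M$ generated by $\Delta$. Let $\rho_t$ be the same quantity in $\R^n$. It has the law of $\sqrt{2t}\,|\zeta_n|$, where $\zeta_n$ is a standard Gaussian vector. Since the Ricci curvature of $M$ is nonnegative, the radial comparison theorem \cite[Section~3.5]{Hsu} allows us to realize both on one probability space with $r_t\le\rho_t$.

\begin{proof}[Proof of Theorem \ref{kernel}]
Define
$$\kappa_M(\theta)=\frac1{2\sqrt\pi}\int_0^\infty\PP(r_t>\theta)\,\frac{dt}{t^{3/2}}.$$
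With $\rho_t$ in place of $r_t$, this expression equals $c_n/\theta$, where $c_n=\sqrt{2/\pi}\,\E|\zeta_n|\simeq\sqrt n$. Hence $0\le\kappa_M(\theta)\le c_n/\theta$.

\noindent\textbf{Proof of \eqref{rotations}.}
The inner integral in \eqref{rotations} has length at most $\theta\|\nabla f\|_\infty$, and the eigenfunction expansion of a smooth function converges in $C^1$. Both sides vanish on constants. So we may assume $-\Delta f=\nu^2f$ with $\nu>0$.

The mean of $f$ over the sphere of center $x$ and radius $\theta$ is $\varphi(\theta)f(x)$, where the spherical function $\varphi$ satisfies $(A\varphi')'=-\nu^2A\varphi$, $\varphi(0)=1$ and $\varphi'(0)=0$; see \cite{Helgason}. By \eqref{polar},
$$\int_{B(x,\theta)}f\,d\mu=-\nu^{-2}A(\theta)\varphi'(\theta)f(x),\qquad0<\theta<\pi.$$
Differentiate in $x$. The gradient at $x$ of the distance to the point $\exp_x\theta\xi$ is $-\xi$. After dividing by $A(\theta)$ we obtain
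$$\int_{S_xM}f(\exp_x\theta\xi)\,\xi\,d\xi=-\nu^{-2}\varphi'(\theta)\nabla f(x).$$
Moreover, $-\int_0^\pi\varphi'(\theta)\PP(r_t>\theta)\,d\theta=1-\E\varphi(r_t)=1-e^{-\nu^2t}$. Fubini's theorem applies because $\varphi'(\theta)=O(\theta)$. So the right-hand side of \eqref{rotations} equals
$$\frac{\nabla f(x)}{\nu^2}\cdot\frac1{2\sqrt\pi}\int_0^\infty\big(1-e^{-\nu^2t}\big)\,\frac{dt}{t^{3/2}}=\frac{\nabla f(x)}\nu=R_0f(x).$$

\noindent\textbf{Proof of \eqref{error}.}
If $r$ is the distance to a point, then $\cos r$ is smooth on $M$, and \eqref{polar} gives
$$\Delta(1-\cos r)=n-c\,(1-\cos r),\qquad 0<c=\alpha+\beta+2\le n.$$
It follows that
$$\E r_t^2\ge2\,\E(1-\cos r_t)=\frac{2n}c\big(1-e^{-ct}\big)\ge2nt-n^2t^2.$$
Since $\E\rho_t^2=2nt$ and $0\le r_t\le\rho_t$, we get
$$\E(\rho_t-r_t)\le\big(\E(\rho_t^2-r_t^2)\big)^{1/2}\le nt.$$
Therefore the left-hand side of \eqref{error} is
\[\frac1{2\sqrt\pi}\int_0^\infty\E\big(\min\{\rho_t,\pi\}-r_t\big)\,\frac{dt}{t^{3/2}}\le\frac1{2\sqrt\pi}\int_0^\infty\min\{nt,\pi\}\,\frac{dt}{t^{3/2}}=2\sqrt n.\qedhere\]
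\end{proof}

\end{document}
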